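# A short proof of the heat kernel estimates for random conductance models with stable-like jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Kumagai and Wang proved quenched two-sided heat kernel estimates for random walks among independent, unbounded and possibly vanishing long-range conductances. We give a short, self-contained proof under weaker hypotheses. The upper bound comes from a single Moser iteration for the ratio of the heat kernel to its expected profile. The lower bound follows from the upper bound and one term of Duhamel's formula. Both arguments treat the near-diagonal and off-diagonal regimes together.

## 1. Introduction

Let $\mathbb L=\mathbb Z_+^{d_1}\times\mathbb Z^{d_2}$ with $d=d_1+d_2\ge1$, and let $0<\alpha<2$. Let $w_{xy}=w_{yx}\ge0$ be independent random variables indexed by the unordered pairs of distinct points of $\mathbb L$. They need not be identically distributed. Put
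$$
J(x,y)=\frac{w_{xy}}{|x-y|^{d+\alpha}},\qquad Lf(x)=\sum_yJ(x,y)\big(f(y)-f(x)\big),
$$
with $w_{xx}=J(x,x)=0$. Here $|x-y|$ may be either the Euclidean or the graph distance. Let $p_t(x,y)$ be the transition probability of the minimal Markov chain with jump rates $J$. This is the variable speed random walk of [7], and we show below that it does not explode.

**Theorem 1.** *Suppose that, for some real $m$,*
$$
\inf_{x\ne y}\mathbb E[w_{xy}\wedge1]>0,\qquad \sup_{x\ne y}\mathbb E[w_{xy}^m]<\infty,\qquad m>m_*:=\Big(1+\frac d\alpha\Big)\max\Big\{2,\frac d{2-\alpha}\Big\}. \tag{1}
$$
*Fix $\theta\in(m_*/m,1)$. There are deterministic $c,C>0$ such that, almost surely, every $x\in\mathbb L$ has a finite $R_x\ge1$ for which*
$$
c\Big(t^{-d/\alpha}\wedge\frac t{|x-y|^{d+\alpha}}\Big)\le p_t(x,y)\le C\Big(t^{-d/\alpha}\wedge\frac t{|x-y|^{d+\alpha}}\Big) \tag{2}
$$
*whenever $y\in\mathbb L$ and $t\ge(|x-y|\vee R_x)^{\theta\alpha}$.*

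### Previous results

For conductances bounded above and below, estimates of the form (2) are due to Bass and Levin [5] and to Chen and Kumagai [9].

For the present model, the best result I know is that of Chen, Kumagai and Wang [7, Theorem 1.1]. It gives the conclusion of Theorem 1 for some $\theta\in(0,1)$. It assumes $d>4-2\alpha$ and
$$
\sup_{x\ne y}\mathbb P(w_{xy}=0)<2^{-4},\qquad \sup_{x\ne y}\mathbb E\big[w_{xy}^m+w_{xy}^{-n}\mathbf 1_{\{w_{xy}>0\}}\big]<\infty,
$$
where $m,n$ are integers satisfying
$$
m,n>\frac{d+1+\theta_0}{d\theta_0},\qquad m>\frac{d+1}{2\theta_0(2-\alpha)},\qquad \theta_0=\frac\alpha{2d+\alpha}.
$$
(Numbering refers to the arXiv version. Its Theorem 4.1 restates the result with moments of orders $2m$ and $2n$. We recover the stronger statement, Theorem 1.1.)

These hypotheses imply (1). By Markov's inequality, $\mathbb P(0<w_{xy}<\delta)\le C\delta^n$. Hence $\mathbb P(w_{xy}\ge\delta)\ge1/2$ for a fixed small $\delta$, which gives the first condition in (1). Also $m>m_*$, because
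$$
\frac{d+1+\theta_0}{d\theta_0}=\frac{2d}\alpha+\frac2\alpha+1+\frac2d>2\Big(1+\frac d\alpha\Big),\qquad
\frac{d+1}{2\theta_0}-d\Big(1+\frac d\alpha\Big)=\frac{d(2-\alpha)+\alpha}{2\alpha}>0.
$$
So **Theorem 1 contains [7, Theorem 1.1] in full.**

The proof in [7] is the only one I know. Its upper bound has four stages:

1. an on-diagonal bound for killed kernels;
2. exit time estimates, based on displacement bounds for truncated processes from the companion paper [8];
3. a bootstrap in the off-diagonal decay exponent, following [4];
4. removal of the killing by the Dynkin–Hunt formula.

Its lower bound also needs the Hölder regularity theory of [8], followed by separate near-diagonal and off-diagonal arguments.

Later work addresses other settings. Kassmann and Weidner [11] give an analytic proof of upper bounds, assuming a pointwise upper bound on $J$ and coercivity on all balls. Murugan's simplified characterization [15] assumes two-sided pointwise bounds on $J$. Andres, Chen, Slowik and Yin [2] prove on-diagonal upper bounds for degenerate long-range walks in the diffusive regime.

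### What is new

The main contribution is the proof, which needs neither the four stages above nor any regularity theory.

* **Upper bound.** We divide the heat kernel by an explicit profile $h$ and estimate the $L^q(h)$ norms of the ratio. Far from the starting point, the growth of $h$ in time absorbs all error terms. Near it, an elementary Nash inequality does so. Letting $q\to\infty$ gives the sharp bound directly.
* **Lower bound.** By the upper bound, the walks from $x$ and from $y$ are each spread over about $t^{d/\alpha}$ points. Any two such sets are joined by many edges. One jump between them gives the sharp bound, whether or not $x$ and $y$ are close.

The proof also removes the restriction on $d$, the negative moments and the threshold $2^{-4}$, and it gives an explicit range for $\theta$. The other results of [7], including its criteria on general weighted graphs, are not treated here.

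The tools are classical. The iteration is Moser's [13], in the form used by Alikakos [1] and by Fabes and Stroock [10]; see [6] for jump processes. Time-dependent weights go back to Aronson [3]. Mourrat and Otto [14] used a polynomial weight to compensate for the lack of a global Nash inequality. Splitting off jumps of bounded total rate is Meyer's construction [12]. Conditions (E1)–(E3) below, and the averaging in Step 3 of Section 3, resemble those of [7]. No result of these papers is assumed.

### Conventions

Write $B(x,s)=\{y\in\mathbb L:|x-y|\le s\}$. Then $|B(x,s)|\asymp s^d$ for $s\ge1$. Summing over dyadic shells gives, for fixed $\beta>0$,
$$
\sum_{0<|y-x|\le s}|x-y|^{\beta-d}\le Cs^\beta,\qquad \sum_{|y-x|\ge s}|x-y|^{-\beta-d}\le Cs^{-\beta}. \tag{3}
$$

For finite $\Lambda\subset\mathbb L$, let $L_\Lambda$ be the restriction of the matrix $L$ to $\Lambda\times\Lambda$. The kernel $p_t^\Lambda=e^{tL_\Lambda}$, extended by zero, is that of the chain killed on leaving $\Lambda$. It is symmetric and substochastic, and it increases to $p_t$ as $\Lambda\uparrow\mathbb L$.

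Since $\theta>m_*/m$, we can fix $\eta$ and then $a$ with
$$
\frac1m\max\Big\{2,\frac d{2-\alpha}\Big\}<\eta<\frac{\alpha\theta}{d+\alpha},\qquad \frac dm<a<\eta\min\Big\{\frac d2,\,2-\alpha\Big\}. \tag{4}
$$
In particular $\eta<\theta$ and $2a<\eta d<\alpha$.

Constants $c,C$ may change from line to line. They depend only on these fixed exponents and on the infimum and supremum in (1).

## 2. The environment

Fix $o\in\mathbb L$. Write $\langle z\rangle=1+|z-o|$, $W_s=B(o,s^{1/\eta})$ and $\bar w=w\wedge1$.

**Lemma 2.** *Almost surely there are finite $M$ and $s_0$ with the following properties. For all $z,y\in\mathbb L$,*
$$
w_{zy}\le M\langle z\rangle^a|z-y|^a. \tag{E0}
$$
*For all $s\ge s_0$ and $x,z\in W_s$,*
$$
\sum_{y\in B(x,s)}w_{zy}\le Cs^d, \tag{E1}
$$
$$
\sum_{y\in B(z,s)}J(z,y)|z-y|^2\le Cs^{2-\alpha}, \tag{E2}
$$
$$
\sum_{y\in B(z,s)}\bar w_{zy}\ge cs^d. \tag{E3}
$$
*For all $s\ge s_0$ and all $U,V\subset W_s$ with $|U|,|V|\ge s^d$,*
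$$
\sum_{z\in U,\ y\in V}\bar w_{zy}\ge c|U||V|. \tag{E4}
$$

*Proof.* Markov's inequality gives
$$
\mathbb P\big(w_{zy}>\langle z\rangle^a|z-y|^a\big)\le C\langle z\rangle^{-am}|z-y|^{-am}.
$$
This is summable over $z\ne y$ because $am>d$. The Borel–Cantelli lemma gives (E0).

Let $S$ be a sum of independent variables with values in $[0,b]$. Convexity gives $\mathbb Ee^{\pm S/b}\le\exp\big((e^{\pm1}-1)\mathbb ES/b\big)$, and hence Chernoff's bounds
$$
\mathbb P(S\ge3\mu)\le e^{-\mu/b}\ \text{ if }\mathbb ES\le\mu,\qquad \mathbb P(S\le\mu/2)\le e^{-\mu/(8b)}\ \text{ if }\mathbb ES\ge\mu. \tag{5}
$$
By rounding $s$ up or down, it suffices to prove (E1)–(E4) for large integers $s$, with $W_{2s}$ in place of $W_s$.

Fix an integer $M$. In (E1) and (E2), replace $w_{zy}$ by its minimum with $M\langle z\rangle^a|z-y|^a$. Then (5) applies with the following parameters, where (3) is used for the mean in (E2):
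$$
\begin{array}{c|c|c}
 &\mu&b\\ \hline
\text{(E1)}&Cs^d&CMs^{2a/\eta}\\
\text{(E2)}&Cs^{2-\alpha}&CMs^{a/\eta}\max\{1,s^{a+2-d-\alpha}\}\\
\text{(E3)}&cs^d&1
\end{array}
$$
By (4), $a/\eta<2-\alpha$ and $a+a/\eta<2a/\eta<d$. So in each row $\mu/b$ grows at least like a positive power of $s$. There are only polynomially many choices of $x,z$, so Borel–Cantelli applies.

The resulting bounds hold almost surely for every integer $M$, with constants $c,C$ independent of $M$. For an $M$ satisfying (E0), the replacement changes nothing. This proves (E1)–(E3).

For (E4), let $|U|=i$ and $|V|=j$. After grouping by unordered pairs, the sum has independent terms in $[0,2]$. Its mean is at least $ci(j-1)\ge cij/2$. Since $ij\ge s^d(i+j)/2$, the probability that (E4) fails for some $U,V$ is at most
$$
\sum_{i,j\ge s^d}|W_{2s}|^{i+j}e^{-cij}\le\Big(\sum_{i\ge1}\big(|W_{2s}|e^{-cs^d/2}\big)^i\Big)^2.
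$$
This is summable over large $s$, and Borel–Cantelli applies again. ∎

**Non-explosion.** Any weights satisfying (E0) have finite total jump rates, since $a<\alpha$. They also satisfy $\sum_yp_t(x,y)=1$. To see this, let $\varphi(z)=\langle z\rangle^a$. As $a<1$ and $2a<\alpha$,
$$
\sum_yJ(z,y)|\varphi(y)-\varphi(z)|\le M\varphi(z)\sum_{y\ne z}|z-y|^{2a-d-\alpha}\le CM\varphi(z).
$$
So $e^{-CMt}\varphi(X_t)$, stopped when the chain $X$ leaves $B(o,R)$, is a supermartingale. The probability of leaving this ball by time $t$ is therefore at most $e^{CMt}\varphi(x)R^{-a}$, which tends to $0$ as $R\to\infty$.

The rest of the proof is deterministic.

## 3. The upper bound

For a large real number $N$, put
$$
r=N^\theta,\qquad T=r^\alpha,\qquad g(\rho)=\rho^{-d-\alpha}(1+\rho/N)^{\eta d}.
$$
The last factor is bounded for $\rho\le N$. It leaves room for large conductances at greater distances. Note that
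$$
-(d+\alpha)\le\rho g'(\rho)/g(\rho)\le0. \tag{6}
$$

**Proposition 3.** *Let $w$ be any symmetric nonnegative weights satisfying (E0)–(E3). For all large $N$,*
$$
p_t(x,z)\le CT\,g(r\vee|x-z|)\qquad\text{for }x\in B(o,N),\ z\in\mathbb L,\ T/3\le t\le T.
$$
*Here $C$ depends only on the fixed exponents and the constants in (E1)–(E3). The threshold for $N$ depends only on these and on $s_0$.*

*Proof.* Since $\eta(d+\alpha)<\theta\alpha$, we can fix $\varepsilon\in(0,1)$ so small that
$$
\varepsilon<(1-\theta)\alpha,\qquad(\eta\alpha+3\varepsilon)(1+d/\alpha)<(1-\varepsilon)\theta\alpha.
$$
Put $t_0=N^{\eta\alpha+3\varepsilon}\le T$. Let $A\ge3$ be a constant, to be chosen in Step 2. For $t\in[t_0,2T]$ define
$$
\sigma=(At)^{1/\alpha},\qquad\rho_z=\sigma\vee|x-z|,\qquad h_z(t)=T^{1-\varepsilon}t^\varepsilon g(\rho_z).
$$
The choice of $\varepsilon$ ensures that, for large $N$,
$$
s_0\le N^\eta\le\sigma\le N^{1-\varepsilon/\alpha},\qquad h_x(t_0)\ge T^{1-\varepsilon}(At_0)^{-1-d/\alpha}\ge1. \tag{7}
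$$
Fix a finite set $\Lambda\ni x$, and set
$$
u_z(t)=p^\Lambda_{t-t_0}(x,z),\qquad v_z=\frac{u_z}{h_z},\qquad F_q(t)=\sum_zv_z^qh_z\quad(q\ge1).
$$
Then $F_1\le1$ and $F_q(t_0)=h_x(t_0)^{1-q}\le1$. We will show that $v\le C$.

Each $F_q$ is a finite sum, continuous and piecewise smooth in $t$. The sums below converge absolutely, because $v$ has finite support, $h$ is bounded and the total jump rates are finite.

**Step 1: differentiating $F_q$.** Let $q\ge2$ and $f=v^{q/2}$. We have $\partial_tu=Lu$ on $\Lambda$ and $v=0$ off $\Lambda$. Summation by parts gives
$$
F_q'=-q\sum_{\{z,y\}}J(z,y)(v_z^{q-1}-v_y^{q-1})(u_z-u_y)-(q-1)\sum_zv_z^q\,\partial_th_z.
$$
Label each unordered pair so that $\xi:=v_z-v_y\ge0$. Put
$$
P=v_z^{q-1}-v_y^{q-1},\qquad H=h_z\vee h_y,\qquad\Delta_{zy}=(h_y-h_z)_+.
$$
Since $h_z=H-\Delta_{zy}$ and $h_y\le H$, we have $u_z-u_y\ge H\xi-v_z\Delta_{zy}$. Therefore
$$
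P(u_z-u_y)\ge\tfrac12HP\xi-P\big(v_z\Delta_{zy}-\tfrac12H\xi\big).
$$
For the first term, Cauchy–Schwarz gives the Stroock–Varopoulos inequality
$$
(f_z-f_y)^2=\Big(\frac q2\int_{v_y}^{v_z}\tau^{q/2-1}d\tau\Big)^2\le\frac{q^2}{4(q-1)}P\xi\le\frac q2P\xi.
$$
For the second, we use $0\le P\le\min\{v_z^{q-1},\,qv_z^{q-2}\xi\}$ and $\xi(v_z\Delta_{zy}-\frac12H\xi)\le v_z^2\Delta_{zy}^2/(2H)$. These give
$$
P\big(v_z\Delta_{zy}-\tfrac12H\xi\big)\le v_z^q\min\{\Delta_{zy},\,q\Delta_{zy}^2/h_z\}.
$$
Define
$$
D_z=\sum_yJ(z,y)(f_z-f_y)^2,\qquad\Gamma_z=\sum_yJ(z,y)\min\{\Delta_{zy},\,q\Delta_{zy}^2/h_z\}.
$$
Summing over pairs and using $H\ge(h_z+h_y)/2$, we obtain
$$
F_q'\le-\frac12\sum_zh_zD_z+\sum_zv_z^q\big(q\Gamma_z-(q-1)\partial_th_z\big). \tag{8}
$$

**Step 2: the error term.** We claim that
$$
\Gamma_z\le C_0h_z\big(q\rho_z^{-\alpha}+\sigma^{-\alpha}\big), \tag{9}
$$
with $C_0$ independent of $A$ and $q$.

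If $|x-z|\le\sigma$, then $h$ is maximal at $z$ and $\Gamma_z=0$. So suppose $R:=|x-z|>\sigma$. Then $x,z\in B(o,N+R)$, and only points $y$ with $|x-y|<R$ contribute to $\Gamma_z$.

*Points with $R/2\le|x-y|<R$.* Here $R/2\le\rho_y\le R$ and $R-\rho_y\le|z-y|\le2R$. By (6),
$$
\Delta_{zy}\le h_z\big((R/\rho_y)^{d+\alpha}-1\big)\le Ch_z|z-y|/R.
$$
We may apply (E2) with $s=2R$, because $2R\ge N^\eta+R^\eta\ge(N+R)^\eta$. Using the second entry of the minimum, these points contribute at most $Cqh_zR^{-\alpha}$.

*Points with $|x-y|<R/2$.* Here $J(z,y)\le Cw_{zy}R^{-d-\alpha}$ and $\Delta_{zy}\le h_y$. For $s\ge\sigma$, apply (E1) with the radius $s(1+R/N)^\eta$, which is at least $(N+R)^\eta$. This gives
$$
\sum_{y\in B(x,s)}w_{zy}\le Cs^d(1+R/N)^{\eta d}.
$$
Now split according to $2^j\sigma\le\rho_y<2^{j+1}\sigma$. Since $\sigma\le N$ and $\eta d<\alpha$,
$$
\sum_yw_{zy}g(\rho_y)\le C(1+R/N)^{\eta d}\sum_{j\ge0}(2^j\sigma)^{-\alpha}2^{j\eta d}\le C(1+R/N)^{\eta d}\sigma^{-\alpha}.
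$$
Using the first entry of the minimum, these points contribute at most $CT^{1-\varepsilon}t^\varepsilon g(R)\sigma^{-\alpha}=Ch_z\sigma^{-\alpha}$. This proves (9).

Fix $A=\max\{3,4C_0/\varepsilon\}$ and let $Q=B(x,q^{1/\alpha}\sigma)$. For $z\notin Q$ we have $\partial_th_z=\varepsilon h_z/t$, so (9) gives
$$
q\Gamma_z\le\frac{2C_0q}{At}h_z\le(q-1)\partial_th_z.
$$
For $z\in Q$, (9) gives $\Gamma_z\le Cqh_z/t$, and (6) gives $\partial_th_z\ge-Ch_z/t$. Hence (8) becomes
$$
F_q'\le\sum_{z\in Q}h_z\Big(\frac{C_1q^2}tf_z^2-\frac12D_z\Big). \tag{10}
$$

**Step 3: a Nash inequality.** Let $Q'=B(x,2q^{1/\alpha}\sigma)$ and $k=2+\max\{d/\varepsilon,2d/\alpha\}$. We claim that, for $z\in Q$,
$$
\frac{C_1q^2}tf_z^2-\frac12D_z\le Cq^kt^{-1-d/\alpha}f_z\sum_{y\in Q'}f_y. \tag{11}
$$
If $q>N^\varepsilon$, the term $y=z$ suffices, since $t^{d/\alpha}\le N^d\le q^{d/\varepsilon}$.

If $q\le N^\varepsilon$, put $s=(\delta t/q^2)^{1/\alpha}$ with a small constant $\delta\in(0,1)$. Then $s\le\sigma$, and for large $N$,
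$$
s^\alpha\ge\delta N^{\eta\alpha+\varepsilon}\ge(2N)^{\eta\alpha}.
$$
Together with (7), this gives $z\in B(o,2N)\subset W_s$ and $B(z,s)\subset Q'$. Multiply the inequality $f_z^2\le(f_z-f_y)^2+2f_zf_y$ by $\bar w_{zy}$ and sum over $y\in B(z,s)$. On this ball $\bar w_{zy}\le\min\{1,s^{d+\alpha}J(z,y)\}$, so (E3) yields
$$
f_z^2\le Cs^\alpha D_z+Cs^{-d}f_z\sum_{y\in Q'}f_y.
$$
Choosing $\delta$ with $CC_1\delta\le1/2$ proves (11).

On $Q'$ we have $h_y\ge cT^{1-\varepsilon}t^\varepsilon(qt)^{-1-d/\alpha}$. Also $\sum_zf_zh_z=F_{q/2}$. Thus (10) and (11) give, with $\ell=k+1+d/\alpha$,
$$
F_q'\le Cq^\ell\,T^{\varepsilon-1}t^{-\varepsilon}F_{q/2}^2. \tag{12}
$$

**Step 4: iteration.** Let $S_q=1\vee\sup_{[t_0,2T]}F_q$, so that $S_1=1$. We have $F_q(t_0)\le1$ and $\int_0^{2T}T^{\varepsilon-1}t^{-\varepsilon}dt\le C$. Integrating (12) therefore gives $S_q\le Cq^\ell S_{q/2}^2$, where we may take $C\ge1$. For $q=2,4,8,\dots$ it follows that
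$$
v_zh_z^{1/q}\le S_q^{1/q}\le\prod_{j\ge1}\big(C2^{j\ell}\big)^{2^{-j}}<\infty.
$$
Letting $q\to\infty$ gives $u\le Ch$, with $C$ independent of $\Lambda$. Now let $\Lambda\uparrow\mathbb L$. For $T/3\le t\le T$ we get
$$
p_t(x,z)\le Ch_z(t+t_0)\le CT\,g(r\vee|x-z|),
$$
because $A(t+t_0)\ge T$ and $g$ is decreasing. ∎

## 4. The lower bound

We keep the notation $r=N^\theta$ and $T=r^\alpha$.

**Proposition 4.** *Assume (E0)–(E4). For all large $N$ and all $x,y\in B(o,N)$,*
$$
p_T(x,y)\ge cT(r\vee|x-y|)^{-d-\alpha}.
$$

*Proof.* **Step 1: splitting off one jump.** Write $J=\tilde J+K$, where
$$
K(z,z')=\tfrac12\,\bar w_{zz'}\,(r\vee|z-z'|)^{-d-\alpha}.
$$
Then $J/2\le\tilde J\le J$. By (3), the row sums of $K$ are at most $\lambda:=C/T$. Let $\tilde L$ and $\tilde p$ be the generator and heat kernel for $\tilde J$.

For finite $\Lambda$ we have $\lambda I+L_\Lambda-\tilde L_\Lambda\ge K_\Lambda$ entrywise. Differentiating the matrix product $e^{\lambda s}p_s^\Lambda\tilde p_{t-s}^\Lambda$ in $s$ and integrating gives
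$$
e^{\lambda t}p_t^\Lambda\ge\tilde p_t^\Lambda+\int_0^te^{\lambda s}p_s^\Lambda K_\Lambda\tilde p_{t-s}^\Lambda\,ds.
$$
In particular $e^{\lambda s}p_s^\Lambda\ge\tilde p_s^\Lambda$ for all $s$. Insert this in the integral, take $t=T$ and let $\Lambda\uparrow\mathbb L$. By monotone convergence and symmetry,
$$
p_T(x,y)\ge c\int_{T/3}^{2T/3}\sum_{z,z'}\tilde p_t(x,z)\,K(z,z')\,\tilde p_{T-t}(y,z')\,dt. \tag{13}
$$

**Step 2: both walks spread out.** The weights of $\tilde J$ lie between $w/2$ and $w$. So, whatever $N$ is, they satisfy (E0)–(E3) with the same $M$, $s_0$ and $C$, and with $c$ halved. Hence $\tilde p_t(x,\cdot)$ has total mass one, and Proposition 3 applies to it. Since $r\le N$, it gives, for $T/3\le t\le2T/3$,
$$
\tilde p_t(x,z)\le Cr^{-d}\Big(1\vee\frac{|x-z|}r\Big)^{-d-(\alpha-\eta d)}\qquad(z\in\mathbb L). \tag{14}
$$
By (3) and $\eta d<\alpha$, there is a constant $b\ge1$ such that the mass outside $B(x,br)$ is at most $1/4$. For a small constant $c_1>0$, the points of $B(x,br)$ where $\tilde p_t(x,\cdot)<c_1r^{-d}$ also carry mass at most $1/4$. Therefore the set
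$$
U=\{z\in B(x,br):\tilde p_t(x,z)\ge c_1r^{-d}\}
$$
carries mass at least $1/2$, and (14) forces $|U|\ge cr^d$. In the same way,
$$
V=\{z'\in B(y,br):\tilde p_{T-t}(y,z')\ge c_1r^{-d}\}
$$
satisfies $|V|\ge cr^d$.

**Step 3: joining the two sets.** Since $\eta<\theta<1$, for large $N$ both sets lie in $B(o,2N)$ and have at least $(2N)^{\eta d}$ points. So (E4) applies with $s=(2N)^\eta$. For $z\in U$ and $z'\in V$ we have $r\vee|z-z'|\le C(r\vee|x-y|)$. The integrand in (13) is therefore at least
$$
cr^{-2d}(r\vee|x-y|)^{-d-\alpha}\sum_{z\in U,\ z'\in V}\bar w_{zz'}\ge c(r\vee|x-y|)^{-d-\alpha}.
$$
Integrating over $t$ completes the proof. ∎

## 5. Proof of Theorem 1

Since $\mathbb L$ is countable, almost surely Lemma 2 holds for every $o\in\mathbb L$. Its constants $c,C$ are deterministic and do not depend on $o$.

Given $x$, take $o=x$, and choose $R_x\ge1$ so that Propositions 3 and 4 hold for all $N\ge R_x$. Let $t\ge(|x-y|\vee R_x)^{\theta\alpha}$ and put $N=t^{1/(\theta\alpha)}$. Then $N\ge R_x$, $y\in B(o,N)$, $T=t$ and $r=t^{1/\alpha}$.

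We have $r\vee|x-y|\le N$, and $g(\rho)\le2^{\eta d}\rho^{-d-\alpha}$ for $\rho\le N$. The two propositions thus give
$$
\frac{c\,t}{(t^{1/\alpha}\vee|x-y|)^{d+\alpha}}\le p_t(x,y)\le\frac{C\,t}{(t^{1/\alpha}\vee|x-y|)^{d+\alpha}},
$$
which is (2). ∎
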